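# Unitary equivalence of twisted quantum states in open systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a twisted charged particle in time-dependent axially symmetric fields when friction is accompanied by fluctuations. We classify such evolutions up to arbitrary unitary transformations of the initial and final states. Whenever there is net friction, five numbers form a complete set of invariants, and every equivalence can be realized by Ermakov operators and a mirror reflection. This gives a necessary and sufficient condition for equivalence to a stationary Landau model. The condition holds for Caldirola–Kanai friction with arbitrary diffusion and for cyclotron radiation in any set of solenoids of one polarity. It fails for two mismatched solenoids of opposite polarity. We also obtain the angular momentum spectrum to all orders in the dissipation, a sharp bound on the survival of a radiating vortex, and the state that attains it.

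## I. Introduction

A wave with the azimuthal dependence $e^{il\phi}$ carries orbital angular momentum (OAM) $l$ along its axis. Such twisted states were first studied for light [1], and their electron counterparts are now of interest in microscopy and particle physics [2,3].

Building on the quantum Arnold transformation [4], Filina and Baturin showed that an Ermakov operator maps a twisted state in a time-dependent solenoid field onto a stationary Landau state [5]. They later applied this mapping to general solenoid optics [6] and to relativistic acceleration [7]. Friction enters Ref. [5] through the Caldirola–Kanai (CK) Hamiltonian, so the state stays pure and $l$ is conserved. An extension to diffusion is anticipated there, and the radiative loss of OAM is named as an open question.

Radiation has been treated through single-photon emission [8–10], semiclassically [11], and by the Sokolov–Ternov approach in a uniform field [12]. Baturin derived a Lindblad equation for random lattice errors and found the initial leakage rates [13]. These works do not decide whether the unitary equivalence survives in an open system.

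The closest mathematical results concern Gaussian channels. Holevo classified the one-mode channels [14]. Wolf found a normal form for the multimode transfer matrix, leaving the noise unreduced [15], and Caruso *et al.* applied it to two modes [16]. These reductions use Gaussian unitaries.

In the present study we solve the equivalence problem for axially symmetric linear dynamics, with the noise included and with no restriction on the unitaries. This has two uses. It determines exactly when a stationary Landau model can replace a time-dependent open system, and in those cases it reduces OAM loss to a calculation on Landau states. One step of the proof adapts a two-copy argument of Caves and Wódkiewicz [17].

We set $\hbar=c=1$, take $e<0$, and neglect spin. The mass and the Larmor frequency in the reference field $B_0$ are set to one.

## II. Master equation and Ermakov equivalence

We collect the transverse variables in the column

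$$
\hat\xi=\begin{pmatrix}\hat q\\ \hat p\end{pmatrix}=\frac1{\sqrt2}\begin{pmatrix}\hat x-i\hat y\\ \hat p_x-i\hat p_y\end{pmatrix},\qquad [\hat\xi_i,\hat\xi_j]=0,\qquad[\hat\xi_i,\hat\xi_j^\dagger]=\eta_{ij},\qquad \eta=\begin{pmatrix}0&i\\-i&0\end{pmatrix}. \tag{1}
$$

The cyclotron and guiding-center ladder operators are given by

$$
\hat a=\frac{\hat q+i\hat p}{\sqrt2},\qquad \hat g^\dagger=\frac{\hat q-i\hat p}{\sqrt2},\qquad \hat L_z=\hat a^\dagger\hat a-\hat g^\dagger\hat g. \tag{2}
$$

We call $(\hat a,\hat g^\dagger)$ the Landau basis. In it $\eta=\mathrm{diag}(1,-1)$. The Landau state $|n,l\rangle$ has occupation numbers $n_a=n+(|l|+l)/2$ and $n_g=n+(|l|-l)/2$.

An axially symmetric quadratic Hamiltonian is $\hat H=\hat\xi^\dagger h(t)\hat\xi$ with $h$ Hermitian. Up to a constant, the CK Hamiltonian of Refs. [5,7] has $h=\mathrm{diag}(\omega^2/w,w)+\omega\eta$, where $\omega$ is the Larmor frequency and $w$ is the CK factor. Adding linear jump operators that respect the symmetry gives

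$$
\dot\varrho=-i[\hat H,\varrho]+\sum_j\mathcal D[u_j^\dagger\hat\xi]\varrho+\sum_j\mathcal D[\hat\xi^\dagger v_j]\varrho, \tag{3}
$$

with $\mathcal D[\hat J]\varrho=\hat J\varrho\hat J^\dagger-\frac12\{\hat J^\dagger\hat J,\varrho\}$. The first jumps lower the OAM by one and the second raise it. They enter through the matrices $R_\downarrow(t)=\sum u_ju_j^\dagger$ and $R_\uparrow(t)=\sum v_jv_j^\dagger$. All coefficients are piecewise continuous in time.

As usual for such equations [18], the solution $\varrho(t)=\Phi(\varrho(0))$ is specified by the action of the adjoint map on the displacement operators $\hat W(k)=\exp(\hat\xi^\dagger k-k^\dagger\hat\xi)$, $k\in\mathbb C^2$ (see Appendix A):

$$
\Phi^*(\hat W(k))=\hat W(X^\dagger k)\,e^{-k^\dagger Nk/2},\qquad N=N_\downarrow+N_\uparrow. \tag{4}
$$

The classical transfer matrix $X$ and the noise matrices $N_s$, $s=\downarrow,\uparrow$, obey

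$$
\dot X=AX,\qquad \dot N_s=AN_s+N_sA^\dagger+\eta R_s\eta,\qquad A=-i\eta h-\tfrac12\eta(R_\downarrow-R_\uparrow), \tag{5}
$$

with $X(0)=1$ and $N_s(0)=0$. They satisfy

$$
N_\downarrow\ge0,\qquad N_\uparrow\ge0,\qquad N_\downarrow-N_\uparrow=\eta-X\eta X^\dagger. \tag{6}
$$

We call any map obeying Eqs. (4) and (6) an *evolution*. This class is wider than Eq. (3). Linear, axially symmetric coupling to an initially uncorrelated bosonic bath gives $\hat\xi(t)=X\hat\xi+\hat F$, where $\hat F$ is linear in the bath operators. An axially symmetric Gaussian bath state then yields Eq. (4) with $(N_\downarrow)_{ij}=\langle\hat F_i\hat F_j^\dagger\rangle$ and $(N_\uparrow)_{ij}=\langle\hat F_j^\dagger\hat F_i\rangle$. The classification below therefore needs no Markov approximation.

Without noise, $X\eta X^\dagger=\eta$. Every such matrix can be written as

$$
X=e^{-i\varphi}S,\qquad S=\begin{pmatrix}b&0\\ \dot b/w&1/b\end{pmatrix}\begin{pmatrix}\cos\tau&\sin\tau\\-\sin\tau&\cos\tau\end{pmatrix}\in SL(2,\mathbb R). \tag{7}
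$$

The corresponding unitary consists of a rotation, a Landau evolution, a rescaling by $b$ and a quadratic phase. This is the mapping of Ref. [5]. We call these unitaries Ermakov operators. They commute with $\hat L_z$.

Two evolutions are *unitarily equivalent* if there are unitary operators such that, for every $\varrho$,

$$
\Phi'(\varrho)=\hat U_{\rm out}\,\Phi(\hat U_{\rm in}\varrho\,\hat U_{\rm in}^\dagger)\,\hat U_{\rm out}^\dagger. \tag{8}
$$

They are *Ermakov equivalent* if both unitaries can be taken to be Ermakov operators.

To construct the invariants, we split the noise matrices in the basis (1) as $N_s=\Sigma_s+\lambda_s\eta$, with $\Sigma_s$ real and symmetric. Positivity of $N_s$ means $\Sigma_s\ge0$ and $\sigma_s\equiv\sqrt{\det\Sigma_s}\ge|\lambda_s|$. The determinant of Eq. (6), solved for $X\eta X^\dagger$, gives

$$
|\det X|^2=\mu^2-\det(\Sigma_\downarrow-\Sigma_\uparrow),\qquad \mu\equiv1-\lambda_\downarrow+\lambda_\uparrow=\tfrac12\mathrm{tr}(\eta X\eta X^\dagger). \tag{9}
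$$

We call an evolution *regular* if $X$ is invertible and $\Sigma=\Sigma_\downarrow+\Sigma_\uparrow>0$. If $\Sigma$ is singular, the two $\Sigma_s$ have a common kernel, both $\lambda_s$ vanish, and $|\det X|=1$. Every solution of Eq. (3) with net friction, $|\det X|\ne1$, is therefore regular.

The invariants are the five free coefficients of the quadratic form

$$
\mathcal P(\alpha,\beta,\zeta)=\det(\alpha N_\downarrow+\beta N_\uparrow+\zeta\eta)=\det(\alpha\Sigma_\downarrow+\beta\Sigma_\uparrow)-(\alpha\lambda_\downarrow+\beta\lambda_\uparrow+\zeta)^2. \tag{10}
$$

The mirror reflection $y\to-y$ sends $(X,N_\downarrow,N_\uparrow)$ to $(\bar X,\bar N_\uparrow,\bar N_\downarrow)$. It replaces $\mathcal P$ by $\mathcal P^{\rm m}(\alpha,\beta,\zeta)=\mathcal P(\beta,\alpha,-\zeta)$. Our main result is proved in Appendices B and C.

**Classification.** *Two regular evolutions are Ermakov equivalent if and only if $\mathcal P'=\mathcal P$. They are unitarily equivalent if and only if $\mathcal P'=\mathcal P$ or $\mathcal P'=\mathcal P^{\rm m}$.*

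Next, we define a *stationary Landau model* as Eq. (3), run for unit time, with the Landau Hamiltonian and the jump operators $\hat a,\hat a^\dagger,\hat g,\hat g^\dagger$ at constant rates.

**Criterion.** *A regular evolution is unitarily equivalent to a stationary Landau model if and only if*

$$
\Sigma_\downarrow\ \text{and}\ \Sigma_\uparrow\ \text{are linearly dependent, and}\ \ \mu>0. \tag{11}
$$

*The equivalence is then realized by Ermakov operators.*

In accelerator language, the noise that lowers the OAM and the noise that raises it must have the same Twiss parameters. The stationary model is explicit (see Appendix B). With $T_{a,g}=\mu\mp(\sigma_\downarrow-\sigma_\uparrow)$, $r(T)=\ln T/(T-1)$ and $r(1)=1$, its rates are

$$
\begin{aligned}
\gamma_{a}&=(\sigma_\downarrow+\lambda_\downarrow)\,r(T_a),&\gamma_{a^\dagger}&=(\sigma_\uparrow+\lambda_\uparrow)\,r(T_a),\\
\gamma_{g^\dagger}&=(\sigma_\downarrow-\lambda_\downarrow)\,r(T_g),&\gamma_{g}&=(\sigma_\uparrow-\lambda_\uparrow)\,r(T_g).
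\end{aligned}\tag{12}
$$

If $X_L$ is its transfer matrix, the operators $\hat{\mathcal E}_{\rm out}$ and $\hat{\mathcal E}_{\rm in}$ that turn it into $\Phi$ have the matrices

$$
S_{\rm out}=\big(\Sigma/\sqrt{\det\Sigma}\big)^{1/2},\qquad S_{\rm in}=X_L^{-1}S_{\rm out}^{-1}X. \tag{13}
$$

The output scaling parameter is thus fixed by the noise, $b^2=\Sigma_{11}/\sqrt{\det\Sigma}$.

## III. Applications

We first restore the fluctuations in the CK model and give the transition probabilities for a general evolution. We then consider a radiating electron in a set of solenoids, and finally drop the axial symmetry. Throughout, $\Gamma=\int\gamma\,dt$.

### A. Friction with momentum and coordinate diffusion

Isotropic friction corresponds to $R_\downarrow-R_\uparrow=\gamma(t)\eta$. For example, the choice

$$
h=\begin{pmatrix}\omega^2&\gamma/2\\ \gamma/2&1\end{pmatrix}+\omega\eta
$$

gives the CK equation $\ddot q+\gamma\dot q+\omega^2q=0$ for the mean position in the Larmor frame. The sum $R_\downarrow+R_\uparrow$ holds the diffusion coefficients. It may have any time dependence compatible with $R_s\ge0$.

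For every $h$, Eq. (5) gives $X\eta X^\dagger=e^{-\Gamma}\eta$. Hence $\Sigma_\downarrow=\Sigma_\uparrow$ and $\mu=e^{-\Gamma}$, so condition (11) holds. For $\Gamma\ne0$ the evolution is therefore Ermakov equivalent to a stationary Landau model, whatever the fields and the diffusion. This establishes the extension anticipated in Ref. [5]. It also holds for $\Gamma=0$ when $\Sigma>0$, which includes isotropic dipole jitter of the kind studied in Ref. [13].

### B. Transition probabilities and the OAM spectrum

The following formulas hold for every evolution, whether or not it satisfies Eq. (11). In the Landau basis, for signs $\epsilon,\epsilon'=\pm1$, we put

$$
Q_{\epsilon\epsilon'}=\tfrac12\big[N+X\,\mathrm{diag}(\epsilon,\epsilon')X^\dagger\big],\qquad
\Delta_{\epsilon\epsilon'}=(1-z_a)(1-z_g)\det\big[Q_{\epsilon\epsilon'}+C(z)\big].
$$

Here $C(z)=\mathrm{diag}(c(z_a),c(z_g))$ and $c(z)=(1+z)/[2(1-z)]$. For an initial Landau state, the final populations are generated by (see Appendix D)

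$$
\big\langle z_a^{\hat a^\dagger\hat a}z_g^{\hat g^\dagger\hat g}\big\rangle=\sum_{j=0}^{n}\binom{n_a}{j}\binom{n_g}{j}\frac{(\Delta_{-+}\Delta_{+-}-\Delta_{++}\Delta_{--})^j\,\Delta_{-+}^{n_a-j}\Delta_{+-}^{n_g-j}}{\Delta_{++}^{n_a+n_g+1}}. \tag{14}
$$

For a nonstationary Laguerre–Gaussian input, $X$ is replaced by $XS$ with $S$ from Eq. (7).

At $z_a=1/z_g=e^{i\theta}$, Eq. (14) becomes $\langle e^{i\theta\hat L_z}\rangle$, with

$$
\Delta_{\epsilon\epsilon'}=\cos^2\tfrac\theta2+4\det Q_{\epsilon\epsilon'}\,\sin^2\tfrac\theta2-i\,\mathrm{tr}(\eta Q_{\epsilon\epsilon'})\sin\theta. \tag{15}
$$

Its Fourier coefficients are the OAM spectrum, including all multiple jumps and returns. For $n=0$ and $l\ge0$ it reduces to $\Delta_{-+}^l/\Delta_{++}^{l+1}$.

### C. Radiating electron in a set of solenoids

Dipole radiation damps the kinetic momentum. For $\kappa(t)=B(t)/B_0>0$ we describe it by the jump operator

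$$
\sqrt\gamma\,u^\dagger\hat\xi=\sqrt{\gamma/2}\,\big(\kappa^{1/2}\hat q+i\kappa^{-1/2}\hat p\big), \tag{16}
$$

which lowers the local Landau level. For $B<0$ we use its mirror image, and $\gamma=0$ where $B=0$.

This model assumes that each solenoid contains many cyclotron periods, and it neglects edge radiation. The free-space rate is $\gamma\approx0.39\,(B/1\,\mathrm T)^2\,\mathrm s^{-1}$ [19], so the loss is negligible in a short pass and matters for storage. The derivation uses only $\gamma\ge0$ and allows any $h(t)$, including acceleration in the form of Ref. [7].

Let $B\ge0$ everywhere and $\Gamma>0$. Then $N_\uparrow=0$ and condition (11) holds. The proofs for this subsection are in Appendix E. The equivalent stationary model has only two jumps: $\hat a$ at the rate $-\ln T$ and $\hat g^\dagger$ at the rate $\ln G$. Both are fixed by the classical motion:

$$
T+G=\mathrm{tr}(\eta X\eta X^\dagger),\qquad TG=e^{-\Gamma},\qquad T<1\le G. \tag{17}
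$$

The whole lattice thus acts as a cyclotron cascade together with an amplifier of the guiding-center motion. For $X$ alone, this reduction is a case of Potapov's polar decomposition of matrices that contract an indefinite form [20].

Take any initial state $\varrho$ with OAM $l$, pure or mixed, and let $p_n=\langle n,l|\hat{\mathcal E}_{\rm in}\varrho\,\hat{\mathcal E}_{\rm in}^\dagger|n,l\rangle$. The lost OAM $\Lambda=l-L_z$ has the generating function

$$
\langle z^\Lambda\rangle=\sum_np_n\frac{[T+(1-T)z]^{n_a}}{[G-(G-1)z]^{n_g+1}}. \tag{18}
$$

The two factors are the familiar binomial and negative binomial laws of an attenuator and an amplifier. Setting $z=0$ gives the probability of keeping the OAM:

$$
P_{l\to l}=\frac{e^{-\Gamma\max(l,0)}}{G^{|l|+1}}\sum_np_n\Big(\frac TG\Big)^n\le\frac{e^{-\Gamma\max(l,0)}}{G^{|l|+1}}. \tag{19}
$$

Among all radial profiles, equality holds only for the Laguerre–Gaussian state $\hat{\mathcal E}_{\rm in}^\dagger|0,l\rangle$.

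At given $\Gamma$, the best lattices have $G=1$. This happens exactly when the lattice is matched, meaning that some nonzero frictionless orbit is a cyclotron circle centered on the axis, $p=-i\kappa q$, at almost all times with $\gamma>0$.

As an example, consider two hard-edge solenoids with $w=1$, fields $\kappa_{1,2}$ and damping exponents $\Gamma_{1,2}>0$, separated by a drift of duration $t_d$. Then

$$
(G-1)(1-T)=\mathcal M\,(1-e^{-\Gamma_1})(1-e^{-\Gamma_2}),\qquad \mathcal M=\frac{(\kappa_1-\kappa_2)^2}{4\kappa_1\kappa_2}+\frac{\kappa_1\kappa_2t_d^2}{4}. \tag{20}
$$

The gain $G$ of a sequence of blocks is at least the product of their gains. In a periodic channel of separated identical solenoids, a pair of cells has a gain $G_2>1$ by Eq. (20). After $2j$ cells, every state of definite OAM has lost on average

$$
\langle\Lambda\rangle\ge G_2^{\,j}-1. \tag{21}
$$

The loss grows exponentially for as long as the linear model applies. In a single uniform solenoid it never exceeds the initial mean Landau level number.

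Now reverse the field of the second solenoid, with $\kappa_2$ denoting its modulus. If $\mathcal M>0$, condition (11) fails. In fact, this evolution is not unitarily equivalent to any evolution generated by Eq. (3) with constant coefficients. The equivalence of dynamic and stationary twisted states therefore does not extend to all open systems. Equation (14) still gives the OAM spectrum in this case.

### D. Broken axial symmetry

With quadrupoles or anisotropic diffusion we use $\hat{\mathbf r}=(\hat x,\hat p_x,\hat y,\hat p_y)^T$, with $[\hat r_i,\hat r_j]=i\Omega_{ij}$. Equation (4) becomes

$$
\Phi^*(e^{i\mathbf k\cdot\hat{\mathbf r}})=e^{i\mathbf k\cdot\mathsf X\hat{\mathbf r}}\,e^{-\mathbf k\cdot\mathsf Y\mathbf k/2}.
$$

Let $\mathsf X$ be invertible, $\mathsf Y>0$, and $\mathsf K=\mathsf X\Omega\mathsf X^T$. Then $\Phi$ is unitarily equivalent to a stationary Landau model if and only if (see Appendix F)

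$$
\mathsf Y\Omega\mathsf K=\mathsf K\Omega\mathsf Y\quad\text{and all eigenvalues of }\Omega^{-1}\mathsf K\text{ are positive}. \tag{22}
$$

Isotropic friction gives $\mathsf K=e^{-\Gamma}\Omega$, so Eq. (22) holds in every linear lattice. The connecting unitaries need no longer conserve $\hat L_z$.

## IV. Conclusion

We have classified the regular axially symmetric linear evolutions of a twisted particle under arbitrary unitary transformations. The form (10) is a complete invariant, and Eq. (11) decides when a stationary Landau model exists. The equivalence of Ref. [5] survives arbitrary diffusion with isotropic friction, as well as radiation in fields of one polarity. It can fail when the polarity changes. For one polarity, the full distribution of the lost OAM and the most robust state follow from the classical transfer matrix. Nonlinear fields, higher radiation multipoles and quadratic jump operators, such as the gradient noise of Ref. [13], lie outside this treatment.

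## Appendix A: Solution of the master equation

We use $[\hat\xi,\hat W]=\eta k\hat W$ and $[\hat\xi^\dagger,\hat W]=k^\dagger\eta\hat W$. The derivative of $\hat W(k)$ in the direction $k'$ is $\partial_{k'}\hat W=\frac12\{\hat\xi^\dagger k'-k'^\dagger\hat\xi,\hat W\}$. Symmetrizing the operator products gives

$$
\begin{aligned}
i[\hat H,\hat W]&=\partial_{ih\eta k}\hat W,\\
\mathcal D^*[u^\dagger\hat\xi]\hat W&=-\tfrac12\partial_{uu^\dagger\eta k}\hat W-\tfrac12|u^\dagger\eta k|^2\hat W,\\
\mathcal D^*[\hat\xi^\dagger v]\hat W&=\tfrac12\partial_{vv^\dagger\eta k}\hat W-\tfrac12|v^\dagger\eta k|^2\hat W.
\end{aligned}
$$

The characteristic function $\chi=\mathrm{Tr}\,\varrho\hat W$ therefore obeys

$$
\partial_t\chi=\partial_{A^\dagger k}\chi-\tfrac12k^\dagger\eta(R_\downarrow+R_\uparrow)\eta k\,\chi .
$$

By Eq. (5), its solution is $\chi_0(X^\dagger k)e^{-k^\dagger Nk/2}$. With $X(t,t')=X(t)X(t')^{-1}$,

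$$
N_s=\int_0^tX(t,t')\,\eta R_s(t')\eta\,X(t,t')^\dagger dt'\ge0. \tag{A1}
$$

We also have

$$
A\eta+\eta A^\dagger=-\eta(R_\downarrow-R_\uparrow)\eta. \tag{A2}
$$

Hence $\eta-X\eta X^\dagger$ and $N_\downarrow-N_\uparrow$ solve the same equation with zero initial value, which proves Eq. (6).

## Appendix B: Ermakov equivalence and the stationary model

Ermakov operators act as $X\to S_{\rm out}XS_{\rm in}$ and $N_s\to S_{\rm out}N_sS_{\rm out}^\dagger$. They preserve $\mathcal P$.

Conversely, $\mathcal P$ determines $\lambda_\downarrow$, $\lambda_\uparrow$ and $\det(\alpha\Sigma_\downarrow+\beta\Sigma_\uparrow)$. A matrix in $SL(2,\mathbb R)$ brings $\Sigma>0$ to $\sigma\cdot1$, where $\sigma=\sqrt{\det\Sigma}$. A rotation then makes $\Sigma_\downarrow$ diagonal with ordered entries. These entries are the roots $x$ of $\det(\Sigma_\downarrow-x\Sigma/\sigma)$, so they are fixed by $\mathcal P$.

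If $\mathcal P'=\mathcal P$, we can therefore arrange $N_s'=N_s$ for both $s$. Equation (6) then gives $X'\eta X'^\dagger=X\eta X^\dagger$. The matrix $X^{-1}X'$ preserves $\eta$ and defines the required input operator. This proves the first half of the classification. Together with the reflection, it proves sufficiency in the second half. Necessity is proved in Appendix C.

We turn to the criterion. A Hermitian matrix $\Sigma_s+\lambda_s\eta$ is diagonal in the Landau basis exactly when $\Sigma_s\propto1$. For a stationary model, Eq. (5) gives diagonal $X_L$ and $N_s$, with

$$
|(X_L)_{11}|^2=T_a=e^{\gamma_{a^\dagger}-\gamma_a},\qquad |(X_L)_{22}|^2=T_g=e^{\gamma_{g^\dagger}-\gamma_g},
$$

$$
N_\downarrow=\mathrm{diag}\Big(\frac{\gamma_a}{r(T_a)},\frac{\gamma_{g^\dagger}}{r(T_g)}\Big),\qquad N_\uparrow=\mathrm{diag}\Big(\frac{\gamma_{a^\dagger}}{r(T_a)},\frac{\gamma_{g}}{r(T_g)}\Big). \tag{B1}
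$$

It satisfies Eq. (11), with $\mu=(T_a+T_g)/2$. If all rates vanish, the model is unitary and cannot be equivalent to a regular evolution, which reduces the norm of some $\hat W(k)$. Otherwise the model is regular. Condition (11) is preserved by Ermakov operators and by the reflection, so the classification shows that it is necessary.

If Eq. (11) holds, $S_{\rm out}^{-1}$ from Eq. (13) brings $N_s$ to $\mathrm{diag}(\sigma_s+\lambda_s,\sigma_s-\lambda_s)$ in the Landau basis. The numbers $\mu\mp(\sigma_\downarrow-\sigma_\uparrow)$ have a positive sum and, by Eq. (9), a positive product. They are therefore positive, and the rates (12) are nonnegative. Substitution into Eq. (B1) reproduces both $N_s$, which proves sufficiency.

## Appendix C: Arbitrary unitary transformations

Assume Eq. (8) for two regular evolutions. For a Hilbert–Schmidt operator $\hat O$ with characteristic function $\chi_O$, Eq. (4) and the Parseval identity for displacement operators [21] give

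$$
\|\Phi^*(\hat O)\|_2^2=|\det X|^{-2}\int|\chi_O(k)|^2e^{-k^\dagger Nk}\frac{d^4k}{\pi^2}. \tag{C1}
$$

The supremum over $\|\hat O\|_2=1$ is $|\det X|^{-2}$. Hence $|\det X'|=|\det X|$, a step that uses only the invertibility of $X$ and $X'$. Taking $\hat O=|\psi\rangle\langle\psi|$, we find that

$$
f(\psi)=\int|\langle\psi|\hat W(k)|\psi\rangle|^2e^{-k^\dagger Nk}\frac{d^4k}{\pi^2}
$$

satisfies $f'(\hat U_{\rm out}\psi)=f(\psi)$.

*Maximizers of $f$.* After Ermakov transformations of the outputs we may assume $N=\mathrm{diag}(\nu_a,\nu_g)\neq0$ in the Landau basis, and similarly for $N'$. For one mode with displacement operator $\hat D$ and number operator $\hat n$, we have [21]

$$
\mathrm{Tr}[z^{\hat n}\hat D(k)]=\frac{e^{-c(z)|k|^2}}{1-z},\qquad -1<z<1. \tag{C2}
$$

Following Ref. [17], we write $f$ as an expectation in $\psi\otimes\psi$. The operator $\hat W(k)\otimes\hat W(-k)$ displaces only the difference modes $(\hat a_1-\hat a_2)/\sqrt2$ and $(\hat g_1-\hat g_2)/\sqrt2$, with argument $\sqrt2k$. Let $\hat d_a$ and $\hat d_g$ be their number operators. Inverting Eq. (C2) gives

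$$
f(\psi)=\Big\langle\psi\otimes\psi\Big|\prod_{j=a,g}\frac1{1+\nu_j}\Big(\frac{\nu_j-1}{\nu_j+1}\Big)^{\hat d_j}\Big|\psi\otimes\psi\Big\rangle\le\frac1{(1+\nu_a)(1+\nu_g)}. \tag{C3}
$$

The case $\nu_j=0$ follows as a limit. The corresponding factor swaps the two copies of that mode.

If $\nu_a>0$, equality requires $\hat d_a=0$. In the Bargmann representation, $\psi(z,y)\psi(z',y')$ must then depend on $z,z'$ only through $z+z'$. Thus $\partial_z\psi/\psi$ is constant, and $\psi$ is a coherent state of $\hat a$ times a state of $\hat g$. The same argument applies to the other mode.

If $N$ has rank two, the maximizers are therefore exactly the two-mode coherent states, no two of which are orthogonal. If $N$ has rank one, the state of the noiseless mode is arbitrary, and orthogonal maximizers exist. Consequently $N$ and $N'$ have the same rank.

*Rank one.* After reflections, if needed, $\nu_g=\nu_g'=0$. Then $N_s=\mathrm{diag}(x_s,0)$, with $x_\downarrow+x_\uparrow=\nu_a$ and $1-x_\downarrow+x_\uparrow=|\det X|^2$. The maximum of $f$ fixes $\nu_a$, and $|\det X|$ is invariant. Hence $N_s'=N_s$.

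*Rank two.* Here $\hat U_{\rm out}|\mathbf s\rangle=e^{i\vartheta(\mathbf s)}|F(\mathbf s)\rangle$ for all coherent states, $\mathbf s\in\mathbb C^2$. Removing a displacement and a phase, we may assume that the vacuum is fixed. Overlaps with the vacuum give $|F(\mathbf s)|=|\mathbf s|$ and $e^{i\vartheta}=1$. The other overlaps give

$$
\exp[F(\mathbf s)^\dagger F(\mathbf s')]=\exp(\mathbf s^\dagger\mathbf s').
$$

The moduli show that $F$ is a real-linear isometry. The exponents are then equal by continuity, so $F$ is a unitary matrix. Coherent states span the Hilbert space, so the original $\hat U_{\rm out}$ is Gaussian. That is, $\hat U_{\rm out}^\dagger\hat W(k)\hat U_{\rm out}$ equals $\hat W(Lk)$ up to a phase, where the real-linear map $L$ preserves $\mathrm{Im}\,k^\dagger\eta k'$ and has determinant one.

We now apply the adjoint of Eq. (8) to displacement operators. Comparing operator norms and commutation relations, neither of which depends on $\hat U_{\rm in}$, gives

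$$
k^\dagger N'k=(Lk)^\dagger N(Lk),\qquad \mathrm{Im}\,k^\dagger X'\eta X'^\dagger k'=\mathrm{Im}\,(Lk)^\dagger X\eta X^\dagger(Lk').
$$

For real $\alpha,\beta,\zeta$, consider the real-bilinear form

$$
\begin{aligned}
\mathcal B(k,k')&=k^\dagger(\alpha N_\downarrow+\beta N_\uparrow+\zeta\eta)k'+\overline{k^\dagger(\beta N_\downarrow+\alpha N_\uparrow-\zeta\eta)k'}\\
&=(\alpha+\beta)\,\mathrm{Re}\,k^\dagger Nk'+i\,\mathrm{Im}\,k^\dagger[(\alpha-\beta)(\eta-X\eta X^\dagger)+2\zeta\eta]k'.
\end{aligned}
$$

The second line shows that $\mathcal B'(k,k')=\mathcal B(Lk,Lk')$. The first line, in the coordinates $(k,\bar k)$, shows that the determinant of $\mathcal B$ is a fixed multiple of $\mathcal P\mathcal P^{\rm m}$. Therefore

$$
\mathcal P'\mathcal P'^{\rm m}=\mathcal P\mathcal P^{\rm m}. \tag{C4}
$$

All four forms have the same coefficient of $\zeta^2$. If $\mathcal P$ is irreducible, unique factorization gives $\mathcal P'=\mathcal P$ or $\mathcal P'=\mathcal P^{\rm m}$.

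Otherwise $\mathcal P=-[\zeta+\ell_a(\alpha,\beta)][\zeta-\ell_g(\alpha,\beta)]$ with linear forms $\ell_j$. Since $\mathcal P(1,1,\zeta)=(\nu_a+\zeta)(\nu_g-\zeta)$, we can label them so that $\ell_j(1,1)=\nu_j>0$. By Eq. (C4), $\mathcal P'$ factorizes in the same way. Among the linear factors of $\mathcal P\mathcal P^{\rm m}$ that are monic in $\zeta$, exactly two are positive at $(1,1,0)$, namely $\zeta+\ell_a(\alpha,\beta)$ and $\zeta+\ell_g(\beta,\alpha)$. This unordered pair must coincide with its primed counterpart. The two possible orders give $\mathcal P'=\mathcal P$ and $\mathcal P'=\mathcal P^{\rm m}$, which completes the proof.

## Appendix D: The generating function

We sum over the initial states, as in Husimi's treatment of the parametric oscillator [22]. For $0\le z_j,s_j<1$, Eqs. (4) and (C2) lead to a complex Gaussian integral:

$$
\mathrm{Tr}\big[z_a^{\hat a^\dagger\hat a}z_g^{\hat g^\dagger\hat g}\,\Phi(s_a^{\hat a^\dagger\hat a}s_g^{\hat g^\dagger\hat g})\big]=\frac1D,\qquad
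D=\det\big[C(z)+\tfrac12N+XC(s)X^\dagger\big]\prod_{j=a,g}(1-z_j)(1-s_j).
$$

Each $c(s_j)$ multiplies a matrix of rank one, so the determinant is affine in it. Any affine function $F$ obeys $(1-s)F(c(s))=F(\frac12)-sF(-\frac12)$. Hence

$$
D=\Delta_{++}-s_a\Delta_{-+}-s_g\Delta_{+-}+s_as_g\Delta_{--}.
$$

Put $E=(\Delta_{++}-s_a\Delta_{-+})(\Delta_{++}-s_g\Delta_{+-})$ and $\Theta=\Delta_{-+}\Delta_{+-}-\Delta_{++}\Delta_{--}$. For small $s_j$,

$$
\frac1D=\frac{\Delta_{++}}{E-s_as_g\Theta}=\Delta_{++}\sum_{j\ge0}\frac{(s_as_g\Theta)^j}{E^{j+1}}.
$$

The coefficient of $s_a^{n_a}s_g^{n_g}$ is Eq. (14).

The $\Delta$'s are polynomials in $z_a,z_g$. After clearing the denominator, Eq. (14) extends by analyticity and continuity to $|z_j|\le1$. The case $n_a=n_g=0$ shows that $\Delta_{++}\ne0$ there. At $z_a=1/z_g=e^{i\theta}$ we have $C(z)=\frac i2\cot(\theta/2)\,\eta$. Equation (15) then follows from $\det(Q+x\eta)=\det Q-x\,\mathrm{tr}(\eta Q)-x^2$.

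## Appendix E: Radiation in solenoids

*One polarity.* Equation (16) gives $u^\dagger\eta u=1$. Hence $\mathrm{Re}\,\mathrm{tr}A=-\gamma/2$ and $|\det X|^2=e^{-\Gamma}$, so the evolution is regular. Since $N_\uparrow=0$, Eq. (9) gives $\mu^2=|\det X|^2+\sigma_\downarrow^2>0$ at all times. As $\mu(0)=1$, it stays positive, and Eq. (11) holds.

With $T=T_a$ and $G=T_g$, Eq. (6) for the stationary model reads $N_\downarrow=\mathrm{diag}(1-T,G-1)\ge0$. This proves Eq. (17). For this model $\Theta=0$, and Eq. (14) becomes

$$
\frac{(1-T+Tz_a)^{n_a}\,z_g^{n_g}}{[G-(G-1)z_g]^{n_g+1}}.
$$

The model commutes with the phase rotation of each mode, so coherences between Landau states do not affect the populations. Ermakov operators conserve OAM. Setting $z_g=1/z_a=z$ with $|z|=1$ and multiplying by $z^l$ gives Eq. (18). It contains no negative powers of $z$, so $\Lambda\ge0$. Its derivative at $z=1$ gives

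$$
\langle\Lambda\rangle=\sum_np_n[(1-T)n_a+(G-1)(n_g+1)]\ge G-1. \tag{E1}
$$

*Matching.* Since $\det N_\downarrow=(1-T)(G-1)$, we have $G=1$ exactly when $N_\downarrow$ has rank one. By Eq. (A1), this means that a nonzero solution of $\dot y=Ay$ is parallel to $\eta u\propto(1,-i\kappa)^T$ at almost all times with $\gamma>0$. On such vectors the friction term equals $-\gamma y/2$. Multiplication by $e^{\pm\Gamma(t)/2}$ therefore converts between damped and frictionless solutions of this type.

*Two solenoids.* In its own Landau basis, solenoid $j$ has $X_j=\mathrm{diag}(e^{-\Gamma_j/2-i\varphi_j},1)$. The drift, taken between the two bases, is a matrix $S$ that preserves $\eta$. In the basis (1) it carries the vector $(\kappa_1^{-1/2},-i\kappa_1^{1/2})^T/\sqrt2$ according to $q\to q+t_dp$. The $\hat g^\dagger$ component of the result in the second solenoid is

$$
S_{21}=\tfrac12\big(\sqrt{\kappa_2/\kappa_1}-\sqrt{\kappa_1/\kappa_2}-it_d\sqrt{\kappa_1\kappa_2}\big).
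$$

Thus $|S_{21}|^2=|S_{12}|^2=\mathcal M$ and $|S_{11}|^2=|S_{22}|^2=1+\mathcal M$. For $X=X_2SX_1$,

$$
T+G=(1+\mathcal M)(1+e^{-\Gamma_1-\Gamma_2})-\mathcal M(e^{-\Gamma_1}+e^{-\Gamma_2}).
$$

Subtracting $1+TG$ gives Eq. (20).

*Successive blocks.* By Eq. (19), $1/G$ is the largest probability of keeping $l=0$. By axial symmetry, the state between two blocks is a mixture of states of definite OAM, and no block increases the OAM. To keep $l=0$ overall, the electron must keep it in every block. Hence $1/G\le\prod_j1/G_j$. With Eq. (E1), this gives Eq. (21).

*Opposite polarities.* Now $X_2=\mathrm{diag}(1,e^{-\Gamma_2/2+i\varphi_2})$ and $|\det X|<1$. The noise matrices are

$$
N_\downarrow=(1-e^{-\Gamma_1})y_\downarrow y_\downarrow^\dagger,\qquad N_\uparrow=(1-e^{-\Gamma_2})y_\uparrow y_\uparrow^\dagger,
$$

with $y_\downarrow=X_2S(1,0)^T$ and $y_\uparrow=(0,1)^T$. For $\mathcal M>0$ these vectors are independent and $y_\downarrow^\dagger\eta y_\uparrow\ne0$.

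Suppose that a unitarily equivalent evolution has constant coefficients $A'$ and $R_s'$. By Eq. (C1) it has $|\det X'|<1$, so it is regular. By the classification, its noise matrices also have rank one, with independent ranges $y_s'$ and $y_\downarrow'^\dagger\eta y'_\uparrow\ne0$. Equation (A1) then forces $\eta R_s'\eta\propto y_s'y_s'^\dagger$ and $A'y_s'=\alpha_sy_s'$ for some numbers $\alpha_s$.

Let $e_s$ be the dual basis, $e_s^\dagger y'_{s'}=\delta_{ss'}$. Equation (A2) gives

$$
(\alpha_\downarrow+\bar\alpha_\uparrow)\,e_\downarrow^\dagger\eta e_\uparrow=0.
$$

The $2\times2$ matrix $e_s^\dagger\eta e_{s'}$ is the inverse of $y_s'^\dagger\eta y'_{s'}$, so its off-diagonal entry is nonzero. Hence $\mathrm{Re}\,\mathrm{tr}A'=0$ and $|\det X'|=1$, a contradiction.

## Appendix F: The criterion without axial symmetry

Williamson's theorem [23] states that a symplectic congruence brings any $\mathsf Y>0$ to the form $y_a1_2\oplus y_g1_2$. We work in the quadratures of $\hat a$ and $\hat g$ and use this transformation in place of the Ermakov operator in Appendix C. The argument there then shows that an equivalent stationary model has noise of full rank, that $\hat U_{\rm out}$ is Gaussian, and that the pairs $(\mathsf Y,\mathsf K)$ are related by a symplectic congruence. Condition (22) is invariant under such congruences. It holds for a stationary model, where $\mathsf K=T_a\Omega_2\oplus T_g\Omega_2$ and $\Omega_2$ is the one-mode symplectic matrix. It is therefore necessary.

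Conversely, assume Eq. (22) and put $\mathsf Y$ in Williamson form. The matrix $\Omega\mathsf K$ commutes with $\Omega\mathsf Y$, hence with $(\Omega\mathsf Y)^2=-\mathsf Y^2$, with $\mathsf Y$, and with $\Omega$. Thus $\Omega^{-1}\mathsf K$ and $\mathsf Y$ are commuting symmetric matrices that both commute with $\Omega$. They can be regarded as commuting Hermitian $2\times2$ matrices, so one orthogonal symplectic transformation diagonalizes both.

We obtain $\mathsf K=T_a\Omega_2\oplus T_g\Omega_2$ with $T_j>0$. Then $\mathsf X$ equals $\sqrt{T_a}\,1_2\oplus\sqrt{T_g}\,1_2$ times a symplectic matrix, which is removed at the input. What remains is a regular axially symmetric evolution that satisfies Eq. (11).
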